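# A short proof of Gilmer's congruence for free $p$-group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer proved a congruence modulo $p$ between the $SU(2)$ Witten–Reshetikhin–Turaev invariant of a 3-manifold with a free action of a finite $p$-group $G$ and that of its quotient. We give a short proof of the full statement, including colored fat graphs and the exact phase. The disjoint union of $|G|$ copies of the action bounds, and $|G|$th roots are unique modulo $p$, so only actions which bound need to be considered. For these the congruence follows by attaching one handle at a time.

**AMS Classification** 57M10; 57M27

**Keywords** $p$-group action, quantum invariant, signature defect, bordism, handle decomposition

## 1 Introduction

Throughout, $p$ is an odd prime, $r\ge 3$ is an integer not divisible by $p$, and $G$ is a group whose order $q$ is a power of $p$. Put
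$$\xi_a=e^{2\pi i/a},\qquad \kappa=\xi_8\xi_{4r}^{-1},\qquad t=\operatorname{lcm}(8,4r),\qquad R=\mathbb Z[\tfrac1{2r},\xi_t].$$
Congruences are taken in $R$ modulo $pR$. Manifolds are smooth, compact and oriented, and may be disconnected. Actions preserve orientation.

Let $G$ act freely on a closed 3-manifold $\tilde M$ with quotient $M$. Let $J\subset M$ be an $r$-admissibly colored fat graph, possibly empty, and let $\tilde J$ be its preimage. We write $w_r(M,J)\in R$ for the $SU(2)$ Witten–Reshetikhin–Turaev invariant, normalized as in [7]. Its definition is recalled in section 2.

Suppose that $n$ copies of $\tilde M\to M$ bound a regular $G$-cover of 4-manifolds $\tilde W\to W$. The signature defect is
$$\operatorname{def}(\tilde M\to M)=\tfrac1n\bigl(q\operatorname{Sign}W-\operatorname{Sign}\tilde W\bigr).\tag{1.1}$$
Such a cover exists with $n=q$, because the oriented bordism group $\Omega_3(BG)$ is isomorphic to $H_3(G;\mathbb Z)$ [6], which is killed by $q$ [3; III.10]. The defect does not depend on the choices, and three times it is an integer (Lemma 4).

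**Theorem 1** (Gilmer [7; Theorem 1])
$$w_r(\tilde M,\tilde J)\equiv\kappa^{3\operatorname{def}(\tilde M\to M)}\,w_r(M,J)^{q}\pmod p .$$

For instance, take $r=3$ and the 7-fold cover $S^3\to L(7,1)$, which has defect 10. Then $\kappa^{30}=i$, $w_3(S^3)=1/\sqrt2$ and $w_3(L(7,1))=i/\sqrt2$. The theorem says that $1/\sqrt2\equiv 1/(8\sqrt2)\pmod 7$.

Gilmer first reduces to $G=\mathbb Z_p$. He treats quotients of infinite cyclic covers with the trace formula of the TQFT of [2]. He then checks lens spaces by an explicit calculation, which uses the reciprocity laws for Gauss sums, Dedekind sums and Jacobi symbols. Finally he reduces the general case to these two by removing a curve dual to a Bockstein class. One case of this last step was supplied later, in the appendix to [8]. We know of no other proof of Theorem 1. The related congruences of Chbili [4], Chen and Le [5], and Qazaqzeh [14] concern actions with a circle of fixed points.

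The proof below needs none of these steps. Lens spaces enter Gilmer's argument as the basic covers which need not bound. But $q$ copies of any cover do bound, and passing to $q$ copies only raises both sides of Theorem 1 to the $q$th power. Nothing is lost, since the $q$th power map of $R/pR$ is injective. The bordism fact and the injectivity are both noted in the introduction of [7], for other purposes. Our contribution is to combine them, and to treat covers which bound directly from the surgery formula for $w_r$.

The tools for that second part are familiar. Discarding the non-invariant terms of a sum modulo $p$ goes back to work of Murasugi [13] and Traczyk [17] on periodic links. It is applied to Turaev–Viro invariants in [7; section 2], and to colorings of curves in [8; Appendix] and [14]. Computing along a handle decomposition of a 4-manifold is the point of view of the surgery axioms in [2] and of Roberts' work on the Crane–Yetter invariant [16]; see also [1]. Removing intersections with a 2-sphere inductively is familiar from Hoste and Przytycki [9].

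In section 2 we recall the invariant and prove two standard properties of it. In section 3 we prove the congruence for covers which bound. In section 4 we deduce Theorem 1.

## 2 Quantum invariants and handles

Let $\langle\ \rangle$ be the Kauffman bracket at $A=-\xi_{4r}$, with $\langle\emptyset\rangle=1$. Put $\lambda=A^2=\xi_{2r}$ and
$$\Delta_c=(-1)^c\,\frac{\lambda^{c+1}-\lambda^{-c-1}}{\lambda-\lambda^{-1}},\qquad \eta=\frac{\lambda-\lambda^{-1}}{i\sqrt{2r}} .$$
These numbers lie in $R$, and they satisfy $\Delta_{r-1}=0$ and $\eta^2\sum_{c=0}^{r-2}\Delta_c^2=1$. Since $\prod_{j=1}^{r-1}(1-\lambda^{2j})=r$, the numbers $\Delta_0,\dots,\Delta_{r-2}$ are units of $R$. Wenzl's recursion therefore defines the Jones–Wenzl idempotent $f_c$ over $R$ for $c\le r-1$. We use the following properties of it [12; Chapters 13 and 14].

* **(a)** $f_c^2=f_c$, and $1-f_c$ is an $R$-linear combination of crossingless tangles with fewer than $c$ through strands.
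* **(b)** Joining two adjacent ends on the same side of $f_c$ gives zero. The standard closure of $f_c$ has bracket $\Delta_c$.
* **(c)** A zero-framed loop around the $c$ strands multiplies $f_c$ by $-\lambda^{c+1}-\lambda^{-c-1}$.

From now on, *graph* means $r$-admissibly colored fat graph. A graph stands for a linear combination of framed links. Each edge or circle colored $c\in\{0,\dots,r-2\}$ is replaced by $c$ parallel strands with $f_c$ inserted, and the strands are joined without crossings at the vertices. A framed link is itself a graph with all colors equal to 1. For a framed knot $K$, let $K_c$ be $K$ colored $c$, and put
$$K_\omega=\eta\sum_{c=0}^{r-2}\Delta_cK_c .$$
For a framed link $L$, define $L_\omega$ by doing this to every component.

Let $X$ be obtained from $B^4$ by attaching 2-handles along $L$, and let $J$ be a graph in the exterior of $L$. Then
$$w_r(\partial X,J)=\kappa^{-3\operatorname{Sign}X}\,\eta\,\langle L_\omega\cup J\rangle .\tag{2.1}$$
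Every closed connected 3-manifold with a graph has such a presentation. The existence theorem for $w_r$ says that the right side depends only on the oriented diffeomorphism type of $(\partial X,J)$ [15], [11]. For a disconnected manifold we take the product over the components. By (2.1), skein relations may be applied inside any ball when computing $w_r$.

**Lemma 1** *Let $J$ be a framed link in a closed 3-manifold $N$ which meets an embedded 2-sphere $S$ transversely in $m\ge1$ points. Put $c=\min(m,r-1)$. Form $J'$ by inserting $f_c$ into $c$ of the strands, where they run in parallel through a disk $D\subset S$. Then $w_r(N,J')=0$.*

**Proof** If $c=r-1$, evaluate (2.1) by resolving everything outside this copy of $f_c$. The result is a combination of crossingless closures of $f_c$. By (b), each has bracket $0$ or $\Delta_{r-1}=0$.

Otherwise $c=m\le r-2$. Add the loop $\partial D$, framed by $S$, to $J'$. By (c), this multiplies $w_r(N,J')$ by $-2\cos((c+1)\pi/r)$. The loop also bounds the complementary disk in $S$, which misses $J'$, so it multiplies $w_r(N,J')$ by $-2\cos(\pi/r)$. These two numbers differ, so $w_r(N,J')=0$. ∎

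For a 4-manifold $W$ and a graph $J\subset\partial W$, define
$$Z(W,J)=\kappa^{3\operatorname{Sign}W}\,w_r(\partial W,J)\in R,$$
and extend linearly in $J$. Then $Z$ is multiplicative under disjoint union. The next lemma is a form of the surgery axioms of [2].

**Lemma 2** *Let $W=W_0\cup h$, where $h$ is a handle of index $k\ge1$, and let $J\subset\partial W$ be disjoint from $h$. If $k=2$, let $K$ be the framed attaching circle. Then*
$$Z(W,J)=\begin{cases}\eta^{-1}Z(W_0,J)&\text{if }k=1\text{ or }4,\\ Z(W_0,J\cup K_\omega)&\text{if }k=2,\\ \eta\, Z(W_0,J)&\text{if }k=3.\end{cases}$$

**Proof** By Novikov additivity, $\operatorname{Sign}W-\operatorname{Sign}W_0$ is the signature of $C=(\partial W_0\times [0,1])\cup h$. So the assertion is unaffected if we replace $W_0$ by another 4-manifold with the same boundary. For $k=2$, take each component of $W_0$ to be a 4-ball with 2-handles. The assertion is then immediate from (2.1).

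For $k\neq2$, all of $H_2(C)$ comes from $\partial C$. Hence $\operatorname{Sign}C=0$, and we need only compare the two boundaries.

A 1-handle forms the connected sum, away from $J$, either of two boundary components or of one component with $S^1\times S^2$. In the first case two surgery diagrams are placed side by side, and (2.1) has one prefactor $\eta$ instead of two. In the second case the diagram gains a distant zero-framed unknot, which contributes $\eta\sum\Delta_c^2=\eta^{-1}$.

For a 3-handle, the two boundaries are related in the same way with their roles exchanged. A 4-handle deletes an empty 3-sphere, whose invariant is $\eta$. ∎

## 3 Covers which bound

**Proposition 1** *Let $\tilde W\to W$ be a regular $G$-cover of 4-manifolds. For every graph $J\subset\partial W$, with preimage $\tilde J$,*
$$Z(\tilde W,\tilde J)\equiv Z(W,J)^q\pmod p.$$

Call $J$ *good* if this congruence holds. Isotopies of $\partial W$ lift to the cover, so goodness depends only on the isotopy class of $J$.

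Let $U\subset\partial W$ be a 3-dimensional submanifold over which the cover is trivial. Let $\mathcal J=\sum_{i\in I}a_iJ_i$ be a finite $R$-linear combination of graphs which agree outside the interior of $U$. Write $\widehat{\mathcal J}$ for the result of substituting this combination in each of the $q$ lifts of $U$ and expanding multilinearly. Explicitly, identify the preimage of $U$ equivariantly with $G\times U$. Then
$$\widehat{\mathcal J}=\sum_{s\colon G\to I}\Bigl(\prod_{g\in G}a_{s(g)}\Bigr)J^s,$$
where $J^s$ agrees with $\tilde J_{s(g)}$ in $\{g\}\times U$, and with all the $\tilde J_i$ outside $G\times U$.

**Lemma 3** *If every $J_i$ is good, then $Z(\tilde W,\widehat{\mathcal J})\equiv Z(W,\mathcal J)^q\pmod p$.*

**Proof** The group $G$ acts on the functions $s$ by translation, and the deck transformation $g$ carries $J^s$ to $J^{g\cdot s}$. So all functions in one orbit contribute equally to $Z(\tilde W,\widehat{\mathcal J})$. The orbit of a non-constant function has size divisible by $p$. Only the constant functions remain, and
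$$Z(\tilde W,\widehat{\mathcal J})\equiv\sum_i a_i^q\,Z(\tilde W,\tilde J_i)\equiv\sum_i a_i^q\,Z(W,J_i)^q\equiv Z(W,\mathcal J)^q\pmod p.\qquad∎$$

**Proof of Proposition 1** We use induction on the number of handles of $W$. If $W$ is empty, both sides equal 1. Let $W=W_0\cup h$, where $h$ has index $k$, and assume the proposition for $W_0$. Since $h$ is contractible, $\tilde W$ is obtained from $\tilde W_0$ by attaching $q$ disjoint copies of $h$.

If $k=0$, we have added one ball $(B^4,J')$ to the base and $q$ copies of it to the cover. The result follows by multiplicativity. So let $k\geq1$.

*Any $J$ which misses the belt sphere of $h$ is good.* Isotope $J$ off $h$, and apply Lemma 2 once to $W$ and $q$ times to $\tilde W$. If $k\ne2$, the resulting factors are $\eta^{\pm1}$ and its $q$th power, so the claim follows from the proposition for $W_0$. If $k=2$, let $U\subset\partial W_0$ be the attaching solid torus. The cover is trivial over $U$ because $U\subset h$. With $\mathcal J=J\cup K_\omega$ we obtain
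$$Z(W,J)=Z(W_0,\mathcal J),\qquad Z(\tilde W,\tilde J)=Z(\tilde W_0,\widehat{\mathcal J}),$$
and the claim follows from Lemma 3 for $W_0$.

For $k\ge2$ the belt sphere has dimension at most one, so every graph can be isotoped off it. It remains to treat $k=1$, when the belt sphere $S$ is a 2-sphere.

*Every framed link $J$ is good.* Make $J$ transverse to $S$, and use induction on the number $m$ of intersection points. The case $m=0$ has just been done. For $m\ge1$, take $c$ and $D$ as in Lemma 1, and let $U$ be a ball obtained by thickening $D$. Form $\mathcal J$ by inserting $1-f_c$ into $J$ inside $U$. By (a), each term of $\mathcal J$ can be drawn so as to meet $S$ in fewer than $m$ points, and so is good.

The sphere $S$ lifts to $q$ disjoint spheres, each meeting $\tilde J$ in $m$ points. Applying Lemma 1 to $S$, and to each of its lifts in turn, gives
$$Z(W,J)=Z(W,\mathcal J),\qquad Z(\tilde W,\tilde J)=Z(\tilde W,\widehat{\mathcal J}).\tag{3.1}$$
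By Lemma 3, $J$ is good.

*Every graph $J$ is good.* Let $\mathcal J$ be the expansion of $J$ into framed links, and let $U$ be a union of disjoint balls, one around each idempotent. Then $\widehat{\mathcal J}$ is the expansion of $\tilde J$, except that a circle of $\tilde J$ may receive several copies of its idempotent. By (a) this makes no difference. So (3.1) holds again, and Lemma 3 applies. ∎

## 4 Signature defects and arbitrary free actions

The following lemma is needed only so that the exponent in Theorem 1 makes sense. We recall the argument from Kirby and Melvin [10; Theorem 2.5(c)].

**Lemma 4** *The number $3\operatorname{def}(\tilde M\to M)$ is an integer which is independent of the choices in (1.1).*

**Proof** Trivialize the tangent bundle of $M$, and lift the trivialization to $\tilde M$. If a framed 3-manifold $N$ bounds $Y$, put $H(N)=p_1(Y)-3\operatorname{Sign}Y$, where $p_1(Y)\in\mathbb Z$ is the Pontryagin number relative to the framing. By the signature theorem and Novikov additivity, $H(N)$ does not depend on $Y$. Since $p_1(\tilde W)=q\,p_1(W)$, we have
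$$nH(\tilde M)-qnH(M)=3\bigl(q\operatorname{Sign}W-\operatorname{Sign}\tilde W\bigr).$$
Thus $3\operatorname{def}(\tilde M\to M)=H(\tilde M)-qH(M)$. ∎

**Proof of Theorem 1** Choose $\tilde W\to W$ with boundary $q$ copies of $\tilde M\to M$, and place $J$ in each copy of $M$. Proposition 1 gives
$$\kappa^{3\operatorname{Sign}\tilde W}\,w_r(\tilde M,\tilde J)^q\equiv\kappa^{3q\operatorname{Sign}W}\,w_r(M,J)^{q^2}\pmod p .$$
By (1.1) with $n=q$, and because the $q$th power map is additive modulo $p$, this says that
$$\Bigl(w_r(\tilde M,\tilde J)-\kappa^{3\operatorname{def}(\tilde M\to M)}\,w_r(M,J)^q\Bigr)^q\equiv0\pmod p .$$
Now $R/pR=\mathbb F_p[x]/(\Phi_t)$, where $\Phi_t$ is the $t$th cyclotomic polynomial. Since $p\nmid t$, the polynomial $x^t-1$ has no repeated factor over $\mathbb F_p$, and neither does its divisor $\Phi_t$. Hence $R/pR$ has no nonzero nilpotent element, and the expression in parentheses vanishes modulo $p$. ∎
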